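\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\oS}{\overline{S}}

\title{Rational Surfaces with the $K$-theory of a Separable Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

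\begin{abstract}
We determine which geometrically rational surfaces over an arbitrary field are described by separable algebras in the $K$-motivic category. A minimal surface is isomorphic to such an algebra exactly when its degree is at least 5. An arbitrary surface is a direct summand of one exactly when its Picard module is invertible. We then construct infinitely many surfaces over $\Q(t)$, none admitting a rational map to another, which all have the $K$-motive and the integral Chow motive of one blow up of the plane.
\end{abstract}
\maketitle

\section{Introduction}

For several classes of varieties over a field $F$, a single separable $F$-algebra records both the $K$-theory and much of the birational geometry. Quillen \cite{Qui} computed the $K$-theory of Severi-Brauer varieties in such terms. Panin \cite{Pan} treated all projective homogeneous varieties, by showing that the variety and the algebra are isomorphic in a category $\cC$ of $K$-motives. Blunk \cite{Blu} proved the same for a del Pezzo surface of degree 6. His algebra is split precisely when the surface has a rational point, and it yields an index reduction formula. It is natural to ask which geometrically rational surfaces have a description of this kind, and whether the algebra always controls their birational geometry. This paper answers the first question, and shows that the answer to the second is no.

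Section \ref{secPerm} contains a numerical obstruction to the existence of a Galois invariant basis of $K_0$. It is applied in Section \ref{secMain}. By Theorem \ref{minimal}, a minimal surface is isomorphic in $\cC$ to a separable algebra if and only if its degree is at least 5. By Theorem \ref{summand}, a surface is a direct summand of a separable algebra if and only if its geometric Picard group is a direct summand of a permutation module. All of these surfaces have an index reduction formula.

For minimal surfaces, Theorem \ref{minimal} shows that the obstructions to decomposing the derived category found in \cite{AB} and \cite{ESS} are already visible in the Galois module $K_0$. The discriminant of the Picard lattice was used for a related purpose by Vial \cite{Via}. The closest predecessor of Theorem \ref{summand} is the theorem of Gille \cite{Gil}: over a perfect field, the Chow motive of a geometrically rational surface is zero dimensional if and only if the Picard module is invertible and there is a zero-cycle of degree 1.

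In Section \ref{secConic} we compute the $K$-theory of a class of conic bundles. It contains minimal surfaces over $\Q$ of every degree $d \le 4$, $d \ne 3$, which become \'etale algebras in $\cC$ after two closed points are blown up. For $d=4$ these are the stably rational surfaces of \cite{BCSS}.

Section \ref{secStable} concerns the second question. In Theorem \ref{family} we construct, for each odd prime $p$, infinitely many minimal surfaces of degree $8-2p$ over $\Q(t)$ with the following properties. Each is rational over an extension of degree 2 and over an extension of degree $p$. After blowing up, all of them have the $K$-motive and the integral Chow motive of one and the same rational surface. Yet none of them admits a rational map to another, so they are pairwise not stably birational. They are distinguished by a regular curve of genus $p-1$ over $\F_p(t)$ which becomes rational over an inseparable extension.

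The background to this is a problem arising from the work of Colliot-Th\'el\`ene and Sansuc \cite{CS}: is a geometrically rational surface with a rational point and stably permutation Picard module always stably rational? The possible Galois actions on del Pezzo surfaces are listed in \cite{TY}. Tschinkel and Zhang \cite{TZ} gave a positive answer in degree 4 and characteristic zero, by proving that universal torsors with a point are rational. Scavia, Tschinkel and Zhang \cite{STZ} showed that in degrees at most 2 such torsors need not be retract rational. Theorem \ref{family} shows that the answer is negative if the rational point is replaced by a zero-cycle of degree 1, and that a single motive can then belong to infinitely many stable birational types. Our surfaces have no rational points, so we do not settle the problem in its original form.

\medskip

The following conventions are in force throughout.

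$\overline{F}$ is a separable closure of $F$, and $\Gamma=\Gal(\overline{F}/F)$. A bar over an $F$-variety or $F$-algebra denotes extension of scalars to $\overline{F}$.

A \emph{surface} is smooth, projective and geometrically rational. Its \emph{degree} is $\omega^2$, where $\omega$ is the canonical class. The words \emph{rational} and \emph{minimal} refer to the ground field.

For an \'etale $F$-algebra $A$, $\Z[A]$ is the permutation $\Gamma$-module on the set $\Hom_F(A,\overline{F})$. A $\Gamma$-module is \emph{invertible} if it is a direct summand of some $\Z[A]$.

\section{Permutation Modules}\label{secPerm}

We begin with the facts about surfaces that we need. The first part of the next proposition follows from \cite{Coo}, the second is in \cite{Isk}, and for the third see \cite{Cor} and \cite{AB}.

\begin{proposition}\label{facts}
Let $S$ be a surface of degree $d$ over $F$.
\begin{enumerate}
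\item[i.] $\oS$ is an iterated blow up of $\P^2$ or of a Hirzebruch surface at rational points. Hence $\Pic(\oS)$ is a unimodular lattice of rank $10-d$, and
\[(\rank,\det,\chi): K_0(\oS)\to \Z\oplus\Pic(\oS)\oplus\Z\]
is an isomorphism of $\Gamma$-modules.

\item[ii.] $S$ arises from a minimal surface by successively blowing up closed points with separable residue fields. If $S$ is minimal, then either $S$ is a del Pezzo surface and $\Pic(\oS)^\Gamma$ has rank 1, or $S$ is a conic bundle over a curve of genus 0 and $\Pic(\oS)^\Gamma$ has rank 2. Conversely, a conic bundle with $\Pic(\oS)^\Gamma$ of rank 2 and $d\le 4$, $d\neq 3$, is minimal.

\item[iii.] If $d\ge 5$ and $S$ has a zero-cycle of degree 1, then $S$ has a rational point and is rational.
\end{enumerate}
\end{proposition}

Let $M$ be a $\Gamma$-lattice with dual $M^*$. Since $\Gamma$ acts through a finite group, the pairing $M^\Gamma\times (M^*)^\Gamma\to\Z$ is nondegenerate. Let $\delta(M)$ be the absolute value of its determinant. Then $\delta$ is multiplicative in direct sums, and the $p$-part of $\delta(M)$ depends only on the module $\Z_p\otimes M$.

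\begin{lemma}\label{delta}
Suppose that either $M$ is a permutation module, or $M$ is invertible and $\Gamma$ acts on it through a $p$-group. Then
\[\rank M-\rank M^\Gamma\le\delta(M)-1.\]
\end{lemma}

\begin{proof}
Let $M$ be a permutation module with orbits of sizes $n_1,\dots,n_r$. The orbit sums form bases of $M^\Gamma$ and $(M^*)^\Gamma$, so $\delta(M)=\prod n_i$. The claim is then the inequality $\sum(n_i-1)\le\prod n_i-1$.

In the second case, let $G$ be the $p$-group through which $\Gamma$ acts. Taking invariants under the kernel of $\Gamma\to G$, we see that $M$ is a summand of a permutation $G$-module. Each $\Z_p[G/H]$ is indecomposable, because its reduction modulo $p$ has a one dimensional space of invariants. By the Krull-Schmidt theorem, $\Z_p\otimes M$ is a permutation $\Z_p[G]$-module. Its orbit sizes are powers of $p$, and their product is the $p$-part of $\delta(M)$. The same inequality applies.
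\end{proof}

\begin{proposition}\label{five}
Let $S$ be a minimal surface of degree $d$. Suppose that either $K_0(\oS)$ is a permutation module, or $\Pic(\oS)$ is invertible and $\Gamma$ acts on it through a $p$-group. Then $d\ge5$.
\end{proposition}

\begin{proof}
Let $\rho$ be the rank of $\Pic(\oS)^\Gamma$. By Proposition \ref{facts}(i), the modules $K_0(\oS)$ and $\Pic(\oS)$ have the same invariant $\delta$. By unimodularity, $\delta$ is the absolute value of the discriminant of the intersection form on $\Pic(\oS)^\Gamma$. Lemma \ref{delta} gives
\[10-d-\rho\le\delta-1.\]
If $\rho=1$, then $\delta$ divides $\omega^2=d>0$, and so $9-d\le d-1$. If $\rho=2$, then $\Pic(\oS)^\Gamma$ contains $\omega$ and the class $f$ of a geometric fiber. As $f^2=0$ and $f\cdot\omega=-2$, the number $\delta$ divides 4, and so $8-d\le3$. In both cases $d\ge5$.
\end{proof}

\section{The Main Theorems}\label{secMain}

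We use the additive category $\cC$ of \cite{Pan} and \cite{MP}. An object is a pair $(X,A)$, with $X$ a smooth projective $F$-variety and $A$ a separable $F$-algebra. The group of morphisms from $(X,A)$ to $(Y,B)$ is $K_0(X\times Y;A^{\mathrm{op}}\otimes B)$. We write $X$ for $(X,F)$ and $A$ for $(\operatorname{Spec}F,A)$. The groups $K_n(X;A)$ are functors on $\cC$, and so is the $\Gamma$-module $K_0(\overline{X};\overline{A})$.

Two standard properties will be used, both for $\cC$ and for Chow motives (cf. \cite{Man}, \cite{MP}). First, the blow up of a surface $S$ at a closed point with separable residue field $L$ is isomorphic to $S\oplus L$; for Chow motives the second summand carries a Tate twist. Second, if $E/F$ is finite and separable, then objects and morphisms over $E$ may be regarded as objects and morphisms over $F$. There are morphisms
\begin{equation}\label{transfer}
S\to S_E\to S
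\end{equation}
whose composition is $[E:F]$ times the identity.

Finally, we recall that a minimal surface of degree at least 5 is isomorphic in $\cC$ to a separable algebra, which can be taken to be \'etale if the surface has a rational point. Such a surface is a projective line bundle over a conic, or a del Pezzo surface of degree 9, 8, 6 or 5 \cite{Isk}. The statement follows from \cite{Qui} and \cite{Pan} in degrees 9 and 8, from \cite[Corollary 3.6 and Theorem 5.1]{Blu} in degree 6, and from \cite{AB} in degree 5.

\begin{theorem}\label{minimal}
For a minimal surface $S$ over an arbitrary field, the following are equivalent:
\begin{enumerate}
\item[i.] $S$ is isomorphic in $\cC$ to a separable algebra.
\item[ii.] $K_0(\oS)$ is a permutation module.
\item[iii.] $S$ has degree at least 5.
\end{enumerate}
Moreover, $S$ is isomorphic to an \'etale algebra if and only if it has degree at least 5 and a rational point. In that case $S$ is rational.
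\end{theorem}

\begin{proof}
If $A$ is separable, the simple modules form a basis of $K_0(\overline{A})$ which is permuted by $\Gamma$. So (i) implies (ii). Proposition \ref{five} shows that (ii) implies (iii), and we have just recalled that (iii) implies (i).

Suppose that $S$ is isomorphic to an \'etale algebra. Then $K_0(S)\to K_0(\oS)^\Gamma$ is bijective, since this holds for the algebra. So the class of a point comes from an element of $K_0(S)$. This element has rank 0, and it has trivial determinant because $\Pic(S)$ injects into $\Pic(\oS)$. It is therefore the class of a zero-cycle, whose degree is 1. Now apply Proposition \ref{facts}(iii). The converse was recalled above.
\end{proof}

\begin{theorem}\label{summand}
For a surface $S$ over an arbitrary field $F$, the following are equivalent:
\begin{enumerate}
\item[i.] $S$ is a direct summand in $\cC$ of a separable algebra.
\item[ii.] $\Pic(\oS)$ is invertible.
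\item[iii.] For each prime $p$ there is a finite separable extension $E/F$ of degree prime to $p$ such that $S_E$ is an iterated blow up of a minimal surface of degree at least 5.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) holds, then $K_0(\oS)$ is invertible, and so is its summand $\Pic(\oS)$.

Assume (ii). Let $G$ be the image of $\Gamma$ in the automorphism group of $\Pic(\oS)$, and let $E$ correspond to a Sylow $p$-subgroup of $G$. Contract $S_E$ to a minimal surface $S'$ over $E$. The geometric Picard module of $S'$ is a summand of that of $S_E$, so it is invertible, and the Galois group acts on it through a $p$-group. By Proposition \ref{five}, $S'$ has degree at least 5.

Assume (iii). Choose finitely many such extensions $E_j$, and integers $n_j$ with $\sum n_j[E_j:F]=1$. By the blow up formula, each $S_{E_j}$ is isomorphic to a separable $E_j$-algebra $A_j$. By (\ref{transfer}), the identity of $S$ factors through the separable $F$-algebra $\prod A_j$.
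\end{proof}

\begin{corollary}[Index Reduction Formula]
Suppose that $\Pic(\oS)$ is invertible. Then there are simple separable $F$-algebras $A_1,\dots,A_n$ and positive integers $m_1,\dots,m_n$ such that, for every central simple $F$-algebra $D$,
\[\ind D_{F(S)}=\gcd_i\,\{m_i\ind(D\otimes_F A_i)\}.\]
\end{corollary}

\begin{proof}
Let $u=(u_i):\prod A_i\to S$ be a split epimorphism in $\cC$, with each $A_i$ simple. It induces a surjection $\bigoplus K_0(A_i\otimes D)\to K_0(S;D)$. Let $r_i$ be the rank of $u_i$ over $\cO_S$; it is divisible by $\deg A_i$. The image of the simple $A_i\otimes D$-module $M_i$ has rank
\[r_i\,\frac{\dim_F M_i}{\dim_F A_i}=\frac{r_i}{\deg A_i}\,\deg(D)\ind(D\otimes_F A_i).\]
By \cite[Lemma 5.4]{Blu}, the greatest common divisor of the ranks of the elements of $K_0(S;D)$ is $\deg(D)\ind D_{F(S)}$. Put $m_i=|r_i|/\deg A_i$, and discard the indices with $r_i=0$.
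\end{proof}

When no Brauer classes intervene, the motive can be read off from the Galois module.

\begin{proposition}\label{lattice}
Let $F$ have characteristic zero. Let $S$ and $S'$ be surfaces, each of which is rational over two finite extensions of coprime degrees, and let $A$ be an \'etale algebra.
\begin{enumerate}
\item[i.] $\Pic(\oS)$ is invertible.
\item[ii.] If $\Pic(\oS)\cong\Z[A]$, then $S\cong F\times A\times F$ in $\cC$.
\item[iii.] If $\Pic(\oS)\cong\Pic(\overline{S'})$, then $S$ and $S'$ are isomorphic in $\cC$ and have isomorphic integral Chow motives.
\end{enumerate}
\end{proposition}

\begin{proof}
If $S_E$ is rational, then some iterated blow up of $S_E$ is also an iterated blow up of $\P^2_E$. So $S_E$ is a summand of an \'etale $E$-algebra. By (\ref{transfer}), $S$ is a summand of an \'etale $F$-algebra, which proves (i).

For \'etale algebras $B$ and $B'$ we have $K_0(B\otimes B')=\Hom_\Gamma(\Z[B],\Z[B'])$ (cf. \cite{TV}). Thus the functor from $\cC$ to $\Gamma$-modules is fully faithful on \'etale algebras, and hence on their summands. Together with Proposition \ref{facts}(i), this proves (ii) and the first half of (iii).

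In the same way, the Chow motives of $S$ and $S'$ are summands of sums of Tate twists of motives of \'etale algebras. There are no nonzero morphisms between different twists. So on such summands the functor given by the graded $\Gamma$-module of geometric Chow groups is fully faithful (cf. \cite{Gil}). The second half of (iii) follows.
\end{proof}

\section{$K$-theory of Conic Bundles}\label{secConic}

Let $S\to\P^1$ be a conic bundle whose singular fibers lie over exactly $r$ closed points, where $r=2$ or $3$. Assume that their residue fields $L_1,\dots,L_r$ have odd degrees $m_1,\dots,m_r$ over $F$. Assume also that the field of definition of the components of the $i$-th fiber is $K_iL_i=K_i\otimes_F L_i$, for a separable quadratic field extension $K_i$ of $F$. Set $I=\{i: m_i>1\}$. Put $B=K_1\times K_1$ if $r=2$, and $B=F\times K_1K_2$ if $r=3$.

\begin{proposition}\label{stably}
If $\Pic(\oS)$ is invertible, then
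\[\Pic(\oS)\oplus\bigoplus_{i\in I}\bigl(\Z[K_i]\oplus\Z[L_i]\bigr)\cong \Z[B]\oplus\bigoplus_{i\in I}\bigl(\Z\oplus\Z[K_iL_i]\bigr).\]
\end{proposition}

\begin{proof}
Label the components of the singular fibers of $\oS$ as $l_{ij}^{\pm}$, with $1\le j\le m_i$. We do this so that $\Gamma$ acts on the sign through the character $\chi_i$ of $K_i$. If $f$ is the class of a fiber, then $l_{ij}^++l_{ij}^-=f$. The group $\Pic(\oS)$ has a basis consisting of a section, $f$, and the $l_{ij}^+$.

Let $M$ be the submodule of classes $D$ such that, for each $i$, the number $D\cdot l_{ij}^+$ is independent of $j$. Adding a multiple of $l_{ij}^+$ to $D$ changes $D\cdot l_{ij}^+$ by an arbitrary amount, and changes none of the other numbers $D\cdot l_{i'j'}^+$. So there is a class $\sigma$ with $\sigma\cdot f=1$ and all $\sigma\cdot l_{ij}^+=0$. For the same reason, the natural map
\begin{equation}\label{surj}
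M\oplus\bigoplus_{i\in I}\Z[K_iL_i]\to\Pic(\oS)
\end{equation}
is surjective.

We first show that $M\cong\Z[B]$. It has the basis $\sigma,f,e_1,\dots,e_r$, where
\[e_i=\sum_j l_{ij}^+-\frac{m_i-1}{2}\,f.\]
Note that $\omega\cdot e_i=-1$. Let $\gamma\in\Gamma$ and $J=\{i:\chi_i(\gamma)=-1\}$. Then $\gamma e_i=f-e_i$ for $i\in J$, and $\gamma e_i=e_i$ otherwise. Intersecting with $f$ and the $l_{ij}^+$, we find that $\gamma\sigma=\sigma-\sum_{i\in J}e_i+nf$ for some integer $n$. Intersecting with $\omega$ gives $|J|=2n$. So either $J$ is empty and $\gamma$ acts trivially on $M$, or $J=\{i,i'\}$ and
\[\gamma\sigma=\sigma+f-e_i-e_{i'}.\]

If $r=2$, then $\chi_1=\chi_2$, and the two orbits $\{\sigma,\ \sigma+f-e_1-e_2\}$ and $\{e_1,\ f-e_1\}$ form a basis of $M$.

If $r=3$, then $\chi_1\chi_2\chi_3=1$, and $\Gal(K_1K_2/F)$ acts simply transitively on the four conjugates of $\sigma$. The quotient of $M$ by these four classes is infinite cyclic. It is generated by the common image $e$ of the $e_i$, and $f$ maps to $2e$. The class $2\sigma+2f-e_1-e_2-e_3$ is invariant and maps to $e$, so it completes the basis. Thus $M\cong\Z[B]$ in both cases.

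Next, a class $\sum n_{ij}^{\pm}l_{ij}^{\pm}$ lies in $M$ if and only if $n_{ij}^+-n_{ij}^-$ is independent of $j$ for each $i$. So the kernel of (\ref{surj}) is isomorphic to $R=\bigoplus_{i\in I}R_i$, where $R_i$ is the image of $\Z[K_i]\oplus\Z[L_i]$ in $\Z[K_iL_i]$ under the two diagonal embeddings. There is an exact sequence
\[0\to\Z\to\Z[K_i]\oplus\Z[L_i]\to R_i\to0.\]
The two augmentations take the coprime values $2$ and $-m_i$ on a generator of $\Z$, so this sequence splits. Hence $R_i\oplus\Z\cong\Z[K_i]\oplus\Z[L_i]$, and $R$ is invertible.

Now $\Hom(\Pic(\oS),R)$ is invertible, so its first cohomology group vanishes. Therefore (\ref{surj}) splits, and
\[\Pic(\oS)\oplus R\cong M\oplus\bigoplus_{i\in I}\Z[K_iL_i].\]
The result follows on adding one copy of $\Z$ to both sides for each $i\in I$.
\end{proof}

\begin{theorem}\label{degrees}
For every $d\le4$ with $d\ne3$, there is a minimal surface of degree $d$ over $\Q$, with a rational point, whose blow up at two closed points is isomorphic in $\cC$ to an \'etale algebra.
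\end{theorem}

\begin{proof}
Put $m=7-d$ if $d$ is even, and $m=6-d$ if $d$ is odd. Then $m\ge3$ is odd. Let $N/\Q$ be a dihedral extension of degree $2m$, with quadratic subfield $K=\Q(\sqrt a)$, and let $L$ be the fixed field of a reflection. Choose a generator $\theta$ of $L$ which is a square in $L$, and let $P$ be its minimal polynomial. Choose $b\in\Q^\times$ such that $-b$ and $-ab$ are not squares. Let $S$ be a relatively minimal conic bundle over the $x$-line with generic fiber
\begin{align*}
Y^2&=aZ^2+P(x)W^2 &&\text{if $d$ is even},\\
Y^2&=axZ^2+bP(x)W^2 &&\text{if $d$ is odd}.
\end{align*}

The singular fibers are determined by the residues of the corresponding quaternion algebra. In the first case the residue is $a$ at $P=0$ and at $\infty$. In the second case the residues are $a$ at $P=0$, $-b$ at $0$, and $-ab$ at $\infty$. So $S$ has $8-d$ singular geometric fibers, it is minimal of degree $d$, and it is of the type considered above. The singular point of the fiber at $\infty$ is rational.

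Over $K$, the fiber over $P=0$ splits. Over $L$, every root of $P$ other than $\theta$ generates $N$, so the fibers over these roots split. Over either field we may therefore contract $S$ to a conic bundle with at most three singular geometric fibers. By Proposition \ref{facts}(iii), $S_K$ and $S_L$ are rational.

Blow up the point $W=0$ of the fiber over $x=1$, and the singular point of the fiber over $P=0$. Their residue fields are $K$ and $L$. By Propositions \ref{lattice} and \ref{stably}, the resulting surface is isomorphic in $\cC$ to $\Q^3\times K^2\times N$ if $d$ is even, and to $\Q^4\times\Q(\sqrt a,\sqrt{-b})\times N$ if $d$ is odd.
\end{proof}

\begin{remark}
Thus minimality cannot be dropped from Theorem \ref{minimal}. The value $d=3$ has to be excluded, since no minimal cubic surface has an invertible Picard module \cite{TY}.
\end{remark}

\section{Stable Birational Types}\label{secStable}

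Fix an odd prime $p$ and an integer $c$ which is not a square modulo $p$. Let $\zeta$ be a primitive $p$-th root of unity, and put $a=(-1)^{(p-1)/2}p$, so that $\sqrt a\in\Q(\zeta)$. Let $s$ be a variable and $t=s^p$. In this section
\[F=\Q(t),\qquad K=F(\sqrt a),\qquad L=\Q(s),\qquad \kappa=\F_p(t).\]
For a polynomial $g\in s+s^2\Z[s]$, let $g_0$ be its reduction modulo $p$, and set
\[P_g(u,v)=N_{L/F}(u-gv)=\prod_{i=0}^{p-1}\bigl(u-g(\zeta^is)v\bigr)\in\Z[t][u,v].\]
The form $P_g$ is irreducible, because $g$ generates $L$ over $F$. Reducing modulo $1-\zeta$ shows that
\begin{equation}\label{reduction}
P_g(u,v)\equiv u^p-g_0(t)v^p \pmod p .
\end{equation}

Call a pair $g,h\in s+s^2\Z[s]$ \emph{admissible} if $g_0\ne h_0$. For such a pair, let $S(g,h)$ be the conic bundle over $\P^1_F$ given by
\begin{equation}\label{surface}
Y^2-aZ^2=c\,P_g(u,v)P_h(u,v)\,W^2 .
\end{equation}
Its singular fibers lie over two closed points with residue field $L$, and their components are defined over $KL$. So $S(g,h)$ is a minimal surface of degree $8-2p$. Let $\widetilde S(g,h)$ be its blow up at the singular points of these two fibers and at the points $W=0$ of the fibers over $0$ and $\infty$. The four centers have residue fields $L$, $L$, $K$ and $K$.

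Finally, let $X$ be a blow up of $\P^2_F$ at five closed points, with residue fields $F$, $K$, $K$, $KL$ and $KL$.

\begin{theorem}\label{family}
Let $(g,h)$ and $(g',h')$ be admissible pairs.
\begin{enumerate}
\item[i.] $S(g,h)$ is rational over $K$ and over $L$. The surface $\widetilde S(g,h)$ has the same integral Chow motive as the rational surface $X$, and in $\cC$
\[\widetilde S(g,h)\cong X\cong F^4\times K^2\times(KL)^2.\]
\item[ii.] $S(g,h)$ has no rational point.
\item[iii.] If there is a rational map $S(g,h)\dashrightarrow S(g',h')$, then some element of $\PGL_2(\kappa)$ takes the subset $\{g_0(s),h_0(s)\}$ of $\P^1(\F_p(s))$ to $\{g'_0(s),h'_0(s)\}$.
\end{enumerate}
\end{theorem}

For the proof, let $C(g,h)$ be the double cover of $\P^1_\kappa$ defined by
\[y^2=c\,\bigl(u^p-g_0(t)v^p\bigr)\bigl(u^p-h_0(t)v^p\bigr).\]
The elements $g_0(t)$ and $h_0(t)$ are distinct, and neither is a $p$-th power in $\kappa$. So the form on the right is squarefree over $\kappa$, and $C(g,h)$ is a regular projective curve of arithmetic genus $p-1\ge2$. Over an algebraic closure the form has two roots, each of odd multiplicity. Hence $C(g,h)$ is geometrically integral, and $\kappa$ is algebraically closed in its function field.

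\begin{lemma}\label{nopoint}
$C(g,h)$ has no $\kappa$-point.
\end{lemma}

\begin{proof}
Let $u,v\in\F_p[t]$ be coprime, and recall that $g_0(t)\equiv h_0(t)\equiv t$ modulo $t^2$. If $t$ does not divide $u$, the lowest term of the right hand side of the equation is $c\,u(0)^{2p}$. If $t$ divides $u$, it is $c\,v(0)^{2p}t^2$. Since $c$ is not a square in $\F_p$, the right hand side is never a square in $\kappa$.
\end{proof}

\begin{lemma}\label{curves}
Put $C=C(g,h)$ and $C'=C(g',h')$. If $C'$ has a point over $\kappa(C)$, then the conclusion of Theorem \ref{family}(iii) holds.
\end{lemma}

\begin{proof}
The point defines a morphism $\varphi:C\to C'$. If $\varphi$ were constant, the residue field of its image would embed in $\kappa(C)$, and would thus be $\kappa$. This is excluded by Lemma \ref{nopoint}. So $\varphi$ is finite.

Suppose that $\varphi$ is inseparable. Then $\kappa(C')$ is contained in a subfield $E$ of $\kappa(C)$ over which $\kappa(C)$ is purely inseparable of degree $p$. Work in the chart $v=1$, so that $\kappa(C)=\kappa(u,y)$. The field $E$ contains $u^p$ and $y^p$. Since $y^2\in\kappa(u^p)$ and $p$ is odd, it also contains $y$. As $\kappa(C)$ has degree at most $p$ over $\kappa(u^p,y)$, we get $E=\kappa(u^p,y)$. This is the function field of the smooth conic
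\[y^2=c\,(w-g_0(t))(w-h_0(t)),\qquad w=u^p.\]
The conic has a $\kappa$-point and maps to $C'$, which again contradicts Lemma \ref{nopoint}.

So $\varphi$ is separable. The Hurwitz formula holds for finite separable morphisms of normal projective curves over any field \cite[Theorem 7.4.16]{Liu}. It gives $2p-4\ge(2p-4)\deg\varphi$. Hence $\varphi$ has degree 1, and is an isomorphism.

If $\pi:C\to\P^1$ is the double cover, then $\pi_*\cO_C=\cO\oplus\cO(-p)$, and the dualizing sheaf of $C$ is $\pi^*\cO(p-2)$. All sections of this sheaf come from $\P^1$, so the canonical map of $C$ is $\pi$ followed by a Veronese embedding. The same holds for $C'$. Therefore $\varphi$ covers an element of $\PGL_2(\kappa)$ which matches the two branch loci. The geometric points of these loci are $g_0(s),h_0(s)$ and $g'_0(s),h'_0(s)$.
\end{proof}

Give $F$ the Gauss extension of the $p$-adic valuation of $\Q$. Its residue field is $\kappa$, and $a$ is a uniformizer.

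\begin{lemma}\label{specialize}
Let $E$ be a discretely valued extension of $F$ in which $a$ is still a uniformizer. Suppose that $\kappa$ is algebraically closed in the residue field $\kappa_E$. If $S(g,h)$ has an $E$-point, then $C(g,h)$ has a $\kappa_E$-point.
\end{lemma}

\begin{proof}
Take a solution of (\ref{surface}) in which $u$ and $v$ are integral and one of them is a unit. Neither $g_0(t)$ nor $h_0(t)$ is a $p$-th power in $\kappa_E$. So by (\ref{reduction}), $cP_g(u,v)P_h(u,v)$ is a unit. As $a$ is not a square in $E$, we have $W\ne0$, and we may take $W=1$. The valuation of $Y^2$ is even and that of $aZ^2$ is odd, whenever they are finite. It follows that $Y$ is a unit and that $aZ^2$ reduces to zero. The reduction of $(u,v,Y)$ is the required point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Write $S=S(g,h)$ and $C=C(g,h)$.

(i) Over $K$ all singular fibers split, and $S$ has a $K$-point. Over $L$, each root of $P_gP_h$ other than $g$ and $h$ generates $L(\zeta)$, which contains $\sqrt a$. So all but two of the singular fibers split over $L$, and $S$ has an $L$-point. After contracting components of the split fibers, Proposition \ref{facts}(iii) shows that $S_K$ and $S_L$ are rational. By Propositions \ref{lattice}(i) and \ref{stably}, the geometric Picard module of $\widetilde S(g,h)$ is
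\[\Pic(\oS)\oplus\Z[K]^2\oplus\Z[L]^2\cong\Z^2\oplus\Z[K]^2\oplus\Z[KL]^2.\]
This is also the geometric Picard module of $X$. Now apply parts (ii) and (iii) of Proposition \ref{lattice}.

(ii) Apply Lemma \ref{specialize} with $E=F$, and then Lemma \ref{nopoint}.

(iii) The function field $E=F(S)$ is obtained from the rational function field $F(u,z)$ by adjoining a square root of
\[az^2+c\,P_g(u,1)P_h(u,1).\]
This element is a unit for the Gauss valuation of $F(u,z)$. Its residue is $c(u^p-g_0(t))(u^p-h_0(t))$, which is not a square in $\kappa(u,z)$. So the valuation extends to $E$ without ramification, and the residue field is $\kappa_E=\kappa(C)(z)$. The field $\kappa$ is algebraically closed in $\kappa_E$.

A rational map from $S$ to $S(g',h')$ is an $E$-point of the latter. By Lemma \ref{specialize}, $C(g',h')$ has a point over $\kappa(C)(z)$. Since this curve is projective, we may specialize $z$ to obtain a point over $\kappa(C)$. Lemma \ref{curves} completes the proof.
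\end{proof}

\begin{corollary}\label{infinite}
For $n\ge1$, put $S_n=S(s,\ s+s^{pn+1})$. If $n\ne n'$, there is no rational map from $S_n$ to $S_{n'}$. In particular the $S_n$ are pairwise not stably birational, and none of them is stably rational. All of them are universally $\CH_0$-trivial, and for every $i$,
\[K_i(S_n)\oplus K_i(K)^2\oplus K_i(L)^2\cong K_i(F)^4\oplus K_i(K)^2\oplus K_i(KL)^2.\]
\end{corollary}

\begin{proof}
Put $\lambda=1+t^n$ and $\lambda'=1+t^{n'}$ in $\kappa$. A rational map gives $\gamma\in\PGL_2(\kappa)$ taking $\{s,\lambda s\}$ to $\{s,\lambda's\}$. Since $s$ has degree $p\ge3$ over $\kappa$, an element of $\PGL_2(\kappa)$ is determined by its value at $s$. If $\gamma s=s$, then $\gamma=1$ and $\lambda=\lambda'$, so $n=n'$. Otherwise $\gamma$ is multiplication by $\lambda'$, and $\lambda\lambda'=1$, which is impossible.

A stable birational equivalence between two projective varieties gives a point of each over a purely transcendental extension of the function field of the other. Specializing the variables, we get rational maps in both directions. In the same way, a stably rational surface has a rational point. The remaining statements follow from Theorem \ref{family}(i) and the blow up formula.
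\end{proof}

\begin{remark}
The curve $C(g,h)$ is the fixed curve of the inertia involution $Z\mapsto-Z$ on a reduction of $S(g,h)_K$. For an involution of a smooth rational surface, Bogomolov and Prokhorov \cite{BP} showed that a fixed curve of positive genus makes the first cohomology of the Picard module nonzero. Here the residue extension of $L/F$ is inseparable, so the reduction is not smooth. The genus of $C(g,h)$ disappears over $\F_p(s)$, and this is why it can be positive while the Picard module is stably permutation. Reduction of the norm equation at a valuation for which $a$ has odd value is also used in \cite[Proposition 3.1]{STZ}, where the resulting curve is smooth.
\end{remark}

\begin{remark}
A surface with the motives of a rational surface, but with no rational point, already exists over $\Q$. Consider
\[Y^2+3Z^2=2(u^3-2v^3)(u^3+2v^3)W^2.\]
As in the proof of Theorem \ref{family}(i), it is rational over $\Q(\sqrt{-3})$ and over $\Q(\sqrt[3]{2})$, and a blow up of it has the $K$-motive and the Chow motive of a blow up of $\P^2_{\Q}$. It has no $\Q_2$-point, since nonzero values of $Y^2+3Z^2$ have even valuation, while $2(u^6-4v^6)$ has odd valuation. This way of producing a conic bundle with a zero-cycle of degree 1 and no rational point goes back to Colliot-Th\'el\`ene and Coray \cite{CC}.
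\end{remark}

\end{document}
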